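\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\oG{\overline{G}}
\def\cc{\mathcal C}
\def\co{\mathcal O}
\def\bG{\mathbf G}
\def\bB{\mathbf B}
\def\Gdia{G_{\rm diag}}
\def\Cen{{\rm Cen}}
\def\Lie{{\rm Lie}}
\def\Codim{{\rm Codim}}
\def\hgt{{\rm ht}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On intersections of orbits in a group compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oG$ be the wonderful compactification of an adjoint semi-simple group
$G$ in any characteristic. He and Lu described how the finitely many
$G$-stable pieces of $\oG$ meet the $B^-\times B$-orbits. We extend their
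theorem to every single (twisted) diagonal $G$-orbit, and to every
irreducible $G$-stable subvariety of a $G\times G$-orbit. Non-emptiness is
decided by one inequality in the Weyl group. The intersection of the closures
is reduced, equals the closure of the intersection, and is normal or
Cohen-Macaulay exactly where the closure of the $G$-stable variety is. We also
determine which $G\times G$-orbit closures the latter meets. Finally, we give
a non-emptiness criterion for the orbits of any two Lu-Yakimov subgroups in
general position, and show that the statement on closures is false in this
generality.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected adjoint semi-simple group over an algebraically closed
field ${\bf k}$, with opposite Borel subgroups $B,B^-$, maximal torus
$H=B\cap B^-$, Weyl group $W$ and set of simple roots $\Gamma$. Let $\delta$
be an automorphism of $G$ preserving $B$ and $H$, and put
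$G_\delta=\{(g,\delta(g)):g\in G\}$. The wonderful compactification $\oG$
\cite{DP,DS} is the union of the $G\times G$-orbits
$Z_J=(G\times G)\cdot h_J$, $J\subset\Gamma$ (see \S\ref{recall}). Write
$W^J$ for the set of minimal representatives of $W/W_J$. The orbits of
$B\times B$ and of $B^-\times B$ in $Z_J$ are
\[
[J,x,y]=(B\times B)(x,y)\cdot h_J,\qquad
[J,x,y]^{-,+}=(B^-\times B)(x,y)\cdot h_J,
\]
where $(x,y)\in W^J\times W$. Lusztig's $G_\delta$-stable pieces \cite{L} are
the sets $Z_{J,\delta,w}=G_\delta\cdot[J,w,1]$ for $w\in W^J$.

He and Lu \cite{HL} proved that $Z_{J,\delta,w}$ meets $[J,x,y]^{-,+}$ if and
only if $\min(W_J\delta(w))\le y^{-1}\ast\delta(x)$, where $\ast$ is the
Demazure product. They showed that the intersection is then smooth and
irreducible, and that its closure is the intersection of the two closures.
They proved parallel results for $B\times B$-orbits and
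$B^-\times B^-$-orbits.

\subsection{}
A piece usually contains infinitely many $G_\delta$-orbits, and the Poisson
geometry that motivated \cite{HL} concerns the orbits themselves. Over
$\mathbb C$, the non-empty intersections of diagonal $G$-orbits with
$B^-\times B$-orbits are the torus orbits of symplectic leaves of the Poisson
structure of Evens and Lu \cite{EL} on $\oG$. Lu and Yakimov \cite{LY3} studied
the analogous intersections for an arbitrary Lagrangian splitting of
$\Lie(G\times G)$.

For orbits in the open stratum $Z_\Gamma=G$, Chan, Lu and To \cite{CLT} showed
that a twisted conjugacy class $C$ meets $BuB^-$ if and only if $u\le m_C$,
where $Bm_CB$ is the Bruhat cell containing a dense subset of $C$. We know of
no earlier criterion for a general orbit in the boundary.

On the geometric side, He and Thomsen \cite{HT2,HT3} proved in positive
characteristic that the intersections of closures in \cite{HL} are Frobenius
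split. Recently He and Xie \cite{HX} constructed a Bruhat atlas for the
intersections of $B\times B$-orbits and $B^-\times B^-$-orbits. Bao and Song
\cite{BS} proved $F$-regularity for the closures of double Bruhat cells in
embeddings of symmetric spaces, which are special twisted conjugacy classes.

This paper treats

1) arbitrary $G_\delta$-orbits in $\oG$, and families of them, against
$B^-\times B$-orbits;

2) arbitrary orbits of two subgroups of Lu-Yakimov type in general position.

\subsection{}\label{results}
Let $w_0$ and $w_0^J$ be the longest elements of $W$ and $W_J$. For a subset
$C\subset G$ put
\[
W(C)=\{u\in W: C\cap BuB\ne\emptyset\}.
\]
If $C$ is irreducible, then $W(C)$ has a largest element, denoted by $m_C$.

Let $J\subset\Gamma$ and $w\in W^J$, and let $\dot w\in N_G(H)$ represent $w$.
Let $K$ be the largest subset of $J$ with $\delta w(K)=K$, let $M_K$ be the
corresponding Levi subgroup, and put $d=w_0^Jw_0^K$. Then
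$\sigma(l)=\dot w^{-1}\delta^{-1}(l)\dot w$ is an automorphism of $M_K$. Its
twisted classes are the sets $\{\sigma(l)gl^{-1}:l\in M_K\}$ for $g\in M_K$.
For an irreducible union $C\subset M_K$ of twisted classes, put
\[
X_{J,w,C}=G_\delta(\dot wC,1)\cdot h_J.
\]
The $G_\delta$-orbits in $Z_J$ are the $X_{J,w,C}$ with $C$ a single class,
and $C=M_K$ gives the piece $Z_{J,\delta,w}$ \cite{L,EL,LY1}. Every
irreducible $G_\delta$-stable subvariety $X$ of $Z_J$ contains some $X_{J,w,C}$
as a dense subset. We then say that $X$ is {\it of type} $(w,C)$.

For such an $X$ and for $Y=[J,x,y]^{-,+}$ we prove the following (Theorems
\ref{thm-crit}, \ref{thm-geom} and \ref{thm-bdry}). Closures are taken in
$\oG$.

\medskip
1) $X\cap Y\ne\emptyset$ if and only if
$\overline X\cap\overline Y\neq\emptyset$, if and only if
\begin{equation}\label{main}
\delta(w\,m_C\,w_0^J)\ \le\ d^{-1}\ast(w_0^Jy^{-1})\ast\delta(xd^{-1}).
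\end{equation}

2) In this case $X\cap Y$ is irreducible, and it is smooth if $X$ is. The
scheme $\overline X\cap\overline Y$ is reduced and equal to
$\overline{X\cap Y}$. It is normal (resp.\ Cohen-Macaulay) at one of its points
if and only if $\overline X$ is so at that point.

3) There is a subset $I\subset J$ such that
\begin{equation}\label{eq-I}
\delta(dw_0^Jw_0)\ast\delta(w_0w_0^Jm_C^{-1}w^{-1})\ast d^{-1}=w_0w_0^I,
\end{equation}
and for $D\subset\Gamma$, $\overline X$ meets $\overline{Z_D}$ if and only if
$I\subset D$.
\medskip

The criterion of \cite{HL} is the case $C=M_K$ of 1), and that of \cite{CLT}
is the case $J=\Gamma$. When $\delta=1$ and $C$ runs over single classes,
(\ref{main}) lists all torus orbits of symplectic leaves in $\oG$. The strong
admissibility proved in \cite{HL} for pieces fails for orbits (Example
\ref{ex-adm}), and 3) is what replaces it. We do not determine all the
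$G_\delta$-orbits in $\overline X$.

It is natural to ask whether $G_\delta$ and $B^-\times B$ can be replaced by
any two subgroups of the class introduced in \cite{LY1,LY2} whose product is
open. This includes the pairs coming from all Lagrangian splittings. We answer
this in \S\ref{sec-pairs}. There is again a non-emptiness criterion in the
Weyl group (Theorem \ref{thm-pairs}). It involves the sets $W(C)$, and it
cannot be expressed through the elements $m_C$ alone (Example \ref{ex-comp}).
The equality $\overline{X\cap Y}=\overline X\cap\overline Y$ holds when one of
the two closures meets the boundary strata properly (Proposition
\ref{prop-open}), and is false in general (Example \ref{ex-fail}).

\subsection{}
Subvarieties are locally closed. The unipotent radicals of $B$ and $B^-$ are
$U$ and $U^-$, and $U^\beta$ is the root subgroup of a root $\beta$. For
$J\subset\Gamma$, the standard parabolic subgroups are $P_J=M_JU_J\supset B$
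and $P_J^-=M_JU_J^-\supset B^-$. We write $\Phi_J$ for the roots of $M_J$,
$\Cen(M_J)$ for its center, $B_J=B\cap M_J$, and ${}^J\!W=(W^J)^{-1}$. For
$K\subset J$ put $W_J^K=W_J\cap W^K$. Its largest element is $w_0^Jw_0^K$. The
inner product on the roots is chosen to be $\delta$-invariant. Finally,
\[
u_1\circ\cdots\circ u_n=W(Bu_1B\cdots Bu_nB).
\]
This set is computed from reduced expressions by the usual rule for
multiplying Bruhat cells, and its largest element is
$u_1\ast\cdots\ast u_n$. The facts on $\ast$ that we need are in the Appendix.

\section{Intersections of orbits in $Z_\cc$}\label{sec-ZC}

\subsection{}
We use the admissible quadruples $\cc=(J,J',c,L)$ of \cite{LY2} and
\cite[\S2.1]{HL}. Here $c:J\to J'$ is an isometry between subsets of $\Gamma$.
The group $L\subset M_J\times M_{J'}$ is connected. It is the preimage of the
graph of an isomorphism of algebraic groups between central quotients of $M_J$
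and $M_{J'}$, which matches the images of $H$ and takes $U^\alpha$ to
$U^{c(\alpha)}$ for $\alpha\in J$. Put
\[
R=R_\cc=L(U_J\times U_{J'}),\qquad Z_\cc=(G\times G)/R .
\]
The group $L$ is reductive with Weyl group $\{(z,c(z)):z\in W_J\}$, and
$L\cap(U\times U)$ is the graph of an isomorphism
$\theta:U\cap M_J\to U\cap M_{J'}$ with $\theta(U^\beta)=U^{c(\beta)}$.

For $K\subset J$, the Levi subgroup $L(K)=L\cap(M_K\times M_{c(K)})$ of $L$
maps onto both $M_K$ and $M_{c(K)}$. The group
$R(K)=R\cap(P_K\times P_{c(K)})$ is parabolic in $R$ and lies in
$L(K)(U_K\times U_{c(K)})$. With representatives taken in $L$, the Bruhat
decomposition of $R$ is
\begin{equation}\label{eq-bruhat}
R=\bigcup_{z\in W_J^K}R(\emptyset)\,(z,c(z))\,R(K),
\qquad R(\emptyset)\subset B\times B .
\end{equation}

For $(x,y)\in W^J\times W$, let $[\cc,x,y]$ and $[\cc,x,y]^{-,+}$ be the
orbits of $(\dot x,\dot y)R$ under $B\times B$ and $B^-\times B$. These are
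all the orbits of the two groups \cite[\S2.2]{HL}. We have
$(B\times B)R=(B_J\times1)R$, while $x$ conjugates $B_J$ into $B$ and $xw_0^J$
conjugates $B_J$ into $B^-$. Hence, as in \cite{HL},
\begin{equation}\label{eq-orbits}
\begin{aligned}
{[\cc,x,y]}&=(BxB\times ByB)\cdot R,\\
[\cc,x,y]^{-,+}&=(B^-xw_0^JB\times Byw_0^{J'}B)\cdot R .
\end{aligned}
\end{equation}

\subsection{}
In this section we only consider the diagonal $\Gdia$, since $\delta$ can be
absorbed into $\cc$ (see \S\ref{translate}). Let $R$ act on $G$ by
$(p,p')\cdot g=p'gp^{-1}$. The $\Gdia$-stable subsets $X\subset Z_\cc$
correspond to the $R$-stable subsets $\Omega\subset G$ by the rule
\begin{equation}\label{eq-corr}
(g_1,g_2)R\in X\iff g_2^{-1}g_1\in\Omega .
\end{equation}
The decomposition of $Z_\cc$ into pieces \cite{LY2}, \cite[\S2.3]{HL} says that
\begin{equation}\label{eq-pieces}
G=\bigsqcup_{w\in W^J}R\cdot(BwB).
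\end{equation}

Fix $w\in W^J$, and let $K$ be the largest subset of $J$ with $w(K)=c(K)$. The
next lemma is part of the known classification of orbits \cite{L,EL,LY1}. We
prove it in the form that we need.

\begin{lem}\label{lem-absorb}
For $g\in\dot wM_K$ one has $U_{c(K)}\,g\,U_K\subset R\cdot g$. Every $R$-orbit
that meets $BwB$ meets $\dot wM_K$.
\end{lem}

\begin{proof}
Let $V=U_K\cap M_J$, and let $\pi:P_{J'}\to M_{J'}$ be the projection. Since
$w\in W^J$ and $w(K)=c(K)$, we have $gVg^{-1}\subset U_{c(K)}$. So
$\phi_g(v)=\theta^{-1}\pi(gvg^{-1})$ is an endomorphism of $V$. We first show
that some power of $\phi_g$ is trivial.

By induction on $i$, the group $V_i=\phi_{\dot w}^i(V)$ is normalized by $M_K$.
Hence $\phi_g(V_i)=V_{i+1}$. The group $V_i$ is generated by the $U^\beta$ with
$\beta\in\Psi_i$, where $\Psi_0=\Phi_J^+\setminus\Phi_K$ and
$\Psi_{i+1}=c^{-1}(w\Psi_i\cap\Phi_{J'})$. These sets decrease to a set $\Psi$,
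and counting elements gives $w\Psi=c\Psi$. For $\beta\in\Psi$ we have
$\hgt(w\beta)\ge\hgt(\beta)=\hgt(c\beta)$, because $w(J)$ consists of positive
roots. Summing over $\Psi$ shows that equality always holds. So if $S$ is the
union of the supports of the roots in $\Psi$, then $w(S)\subset\Gamma$, and
$w\Psi=c\Psi$ gives $w(S)=c(S)$. Thus $S\subset K$, which forces
$\Psi=\emptyset$.

Write $\sim$ for lying in the same $R$-orbit. Every $u\in U_K$ is the first
component of an element of $R\cap(U_K\times U_{c(K)})$, and
$1\times U_{J'}\subset R$. Hence every element of $U_{c(K)}gU_K$ is equivalent
to $\theta(v)g$ for some $v\in V$. Now
\[
\theta(v)g\sim gv=(gvg^{-1})g\sim\theta(\phi_g(v))g .
\]
Iterating gives $\theta(v)g\sim g$. The second assertion follows because
$BwB\subset U_{c(K)}\dot wM_KU_K$.
\end{proof}

\subsection{}\label{setup}
Let $C\subset M_K$ be an irreducible subset such that $\dot wC$ is stable under
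$L(K)$. Put
\[
d=w_0^Jw_0^K,\qquad \Omega=R\cdot(\dot wC),\qquad X=\Gdia(\dot wC,1)\cdot R .
\]
Then $X$ and $\Omega$ correspond under (\ref{eq-corr}). The following
computation is the key step.

\begin{prop}\label{prop-cells}
One has
\[
W(\Omega)=\bigcup_{z\in W_J^K}\ \bigcup_{u\in W(C)}c(z)\circ(wu)\circ z^{-1}.
\]
In particular the largest element of $W(\Omega)$ is
$\mu=c(d)\ast(wm_C)\ast d^{-1}$.
\end{prop}

\begin{proof}
The set $E=U_{c(K)}\dot wCU_K$ is stable under $R(K)$, and
$\dot wC\subset E\subset\Omega$ by Lemma \ref{lem-absorb}. So
$\Omega=R\cdot E$, and (\ref{eq-bruhat}) gives
\[
B\Omega B=\bigcup_{z\in W_J^K}B\,c(z)\,U_{c(K)}\,\dot wC\,U_K\,z^{-1}B .
\]
For $z\in W_J^K$ we have $zB_Kz^{-1}\subset B$, so $U_Kz^{-1}B=Bz^{-1}B$.
Likewise $Bc(z)U_{c(K)}=Bc(z)B$. Since $B_{c(K)}\dot w=\dot wB_K$, we also have
$B\dot wCB=\bigcup_{u\in W(C)}BwuB$. This proves the formula. The last
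assertion follows from the monotonicity of $\ast$, as $z\le d$ and
$wu\le wm_C$.
\end{proof}

\begin{thm}\label{thm-ZC}
For $(x,y)\in W^J\times W$, the set $X$ meets $[\cc,x,y]^{-,+}$ if and only if
\[
xw_0^K\le(yw_0^{J'})\ast c(d)\ast(wm_C).
\]
\end{thm}

\begin{proof}
By (\ref{eq-orbits}) and (\ref{eq-corr}), the two sets meet if and only if
$B^-xw_0^JB$ meets $Byw_0^{J'}B\,\Omega B$. By Lemma \ref{lem-star} 2) and
Proposition \ref{prop-cells}, this means that
$xw_0^J\le(yw_0^{J'})\ast\mu$. Since $xw_0^Jd=xw_0^K$ has length
$l(xw_0^J)-l(d)$, Lemma \ref{lem-star} 4) turns this into the stated
inequality.
\end{proof}

\begin{rmk}
For $C=M_K$ we have $wm_C=w_0^{c(K)}\ast w\ast w_0^K$, and the inequality
becomes $x\le y\ast\max(W_{J'}w)$. This is the criterion of
\cite[Proposition 2.2]{HL}.
\end{rmk}

\subsection{}
We also need the $B\times B$-orbit through a general point of $X$. Let
$x_0=w_0w_0^J$ be the largest element of $W^J$, and put
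\[
y_X=x_0\ast\mu^{-1}=(w_0w_0^K)\ast(wm_C)^{-1}\ast c(d)^{-1}.
\]
For conjugacy classes in $G$, the last assertion below is in \cite[\S3]{CLT}.

\begin{prop}\label{prop-generic}
The set $X$ meets $[\cc,x_0,y_X]$ and lies in its closure. Moreover
$y_X=w_0w_0^I$ for some $I\subset J'$.
\end{prop}

\begin{proof}
By (\ref{eq-orbits}) and (\ref{eq-corr}), $X$ meets $[\cc,x,y]$ if and only if
$y\in x\circ u^{-1}$ for some $u\in W(\Omega)$. So $X$ meets $[\cc,x_0,y_X]$,
and
\begin{equation}\label{eq-bound}
X\cap[\cc,x,y]\neq\emptyset\ \Longrightarrow\ x\le x_0\ \text{ and }\ y\le y_X .
\end{equation}
Together with (\ref{eq-orbits}), this proves the first assertion.

Let $\alpha\in\Gamma$ satisfy $y_X^{-1}\alpha>0$, and put $s=s_\alpha$. Choose
$(g_1,g_2)R\in X$ with $g_1\in Bx_0B$ and $g_2\in By_XB$. Using the diagonal of
$B\times B$ on the left and $R(\emptyset)$ on the right, we may assume that
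$g_1=\dot x_0$. Then $p=(\dot s\dot x_0,\dot sg_2)R$ lies in $X$, and
$\dot sg_2\in Bsy_XB$. Since $sy_X>y_X$, (\ref{eq-bound}) shows that
$sx_0\notin W^J$. Hence $sx_0=x_0s_\beta$ for some $\beta\in J$, and $p$ lies
in $[\cc,x_0,sy_X]$ or in $[\cc,x_0,sy_Xs_{c(\beta)}]$. By (\ref{eq-bound})
again, $sy_Xs_{c(\beta)}\le y_X$. Comparing lengths gives equality, so
$y_X^{-1}\alpha=c(\beta)\in J'$. Now apply Lemma \ref{lem-shape}.
\end{proof}

\section{Intersections of orbits in $\oG$}

\subsection{}\label{recall}
We use the following facts. See \cite{DP,DS,Sp} and \cite[\S\S3.1--3.3]{HL} for
1)--3), and \cite{HT2} for 4).

1) The variety $\overline{Z_J}=\bigsqcup_{D\subset J}Z_D$ is smooth. The
stabilizer of $h_J$ is
$(U_J^-\times U_J)\{(l,lz):l\in M_J,\ z\in\Cen(M_J)\}$, and the orbit map
$G\times G\to Z_J$ is smooth.

2) Identify $H$ with $({\bf k}^*)^\Gamma$ by the simple roots. The inclusion
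$H\subset G$ extends to an embedding of ${\bf k}^\Gamma$ in $\oG$, and $h_J$
has coordinates $1$ on $J$ and $0$ elsewhere. The action gives an open
embedding $U\times U^-\times{\bf k}^J\to\overline{Z_J}$, under which
$\overline{Z_D}$ corresponds to $U\times U^-\times{\bf k}^D$.

3) $\Codim_{Z_J}[J,x,y]=l(w_0)+l(x)-l(y)$. For $D\subset J$, one has
$[D,x',y']\subset\overline{[J,x,y]}$ if and only if $xu\le x'$ and $y'\le yu$
for some $u\in W_J$.

4) The closures of the $B\times B$-orbits are normal and Cohen-Macaulay.

\subsection{}\label{translate}
Put $n=w_0w_0^J$, so that $n(J)\subset\Gamma$ and $W^{n(J)}=W^Jn^{-1}$. Let
$\cc$ be the admissible quadruple
$(n(J),\delta^{-1}(J),\delta^{-1}n^{-1},L)$ with
\[
L=\{(\dot nl\dot n^{-1},\delta^{-1}(lz)):l\in M_J,\ z\in\Cen(M_J)\}.
\]
The map $(g_1,g_2)\cdot h_J\mapsto(g_1\dot n^{-1},\delta^{-1}(g_2))R_\cc$ is
an isomorphism $Z_J\to Z_\cc$. It takes $G_\delta$-orbits to $\Gdia$-orbits,
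and $[J,x,y]$ to $[\cc,xn^{-1},\delta^{-1}(y)]$, and similarly for
$[J,x,y]^{-,+}$.

Let $w,K,d,C$ be as in \S\ref{results}. Multiplying $C$ by the torus
$\Cen(M_J)$ changes neither $X_{J,w,C}$ nor $m_C$. After doing so, the image of
$X_{J,w,C}$ is the set $X$ of \S\ref{setup}, with
\begin{equation}\label{eq-dict}
wn^{-1},\quad n(K),\quad ndn^{-1},\quad \dot nC\dot n^{-1},\quad nm_Cn^{-1}
\end{equation}
in place of $w,K,d,C,m_C$.

Now let $X\subset Z_J$ be any irreducible $G_\delta$-stable subvariety. By
(\ref{eq-pieces}) and Lemma \ref{lem-absorb}, $X$ is the finite union of the
sets $X_{J,w,C}$, where $w\in W^J$ and $C$ is an irreducible component of
$\{g\in M_K:(\dot wg,1)\cdot h_J\in X\}$. These components are unions of
twisted classes, as $M_K$ is connected. One of the $X_{J,w,C}$ is dense in $X$,
so $X$ has a type.

\begin{thm}\label{thm-crit}
Let $X\subset Z_J$ be an irreducible $G_\delta$-stable subvariety of type
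$(w,C)$, and let $(x,y)\in W^J\times W$. Then $X$ meets $[J,x,y]^{-,+}$ if and
only if {\rm(\ref{main})} holds.
\end{thm}

\begin{proof}
Since $G_\delta(B^-\times B)$ is open in $G\times G$, the set
$G_\delta\cdot[J,x,y]^{-,+}$ is open in $Z_J$. So we may replace $X$ by its
dense subset $X_{J,w,C}$. Substitute (\ref{eq-dict}) into Theorem \ref{thm-ZC}
and apply $\delta$. The condition becomes
\[
\delta(xd^{-1})\,w_0\le(yw_0^J)\ast d\ast\bigl(\delta(wm_Cw_0^J)\,w_0\bigr).
\]
By Lemma \ref{lem-star} 1) and 3), this is (\ref{main}).
\end{proof}

\begin{ex}
Let $\delta=1$ and $w=1$. The piece $Z_{J,1,1}$ meets every
$B^-\times B$-orbit in $Z_J$. The orbit $\Gdia\cdot h_J\cong G/M_J$ inside it
has $K=J$ and $m_C=1$. It meets $[J,x,y]^{-,+}$ if and only if
$w_0^J\le(w_0^Jy^{-1})\ast x$. For $G=PGL_3$ and $J=\{\alpha_2\}$, it misses
exactly four of the eighteen orbits, those with $x,ys_2\in\{1,s_1\}$.
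\end{ex}

\subsection{}\label{subsec-closures}
We turn to closures. Put $\bG=G\times G$. Let $Q_1,Q_2\subset\bG$ be closed
connected subgroups with $\Lie(Q_1)+\Lie(Q_2)=\Lie(\bG)$. Let $X$ and $Y$ be
irreducible subvarieties of $Z_J$, stable under $Q_1$ and $Q_2$ respectively.
In \cite{HL} both closures are required to meet the boundary properly. We
show that it is enough to require this of one of them. The method is the
familiar one of studying the action map, as in \cite{R} and \cite{B2}.

\begin{prop}\label{prop-open}
Assume that $\Codim_{Z_D}(\overline Y\cap Z_D)\ge\Codim_{Z_J}Y$ for every
$D\subset J$. Then $\overline{X\cap Y}=\overline X\cap\overline Y$ as sets.
\end{prop}

\begin{proof}
Let $a:\bG\times\overline Y\to\overline{Z_J}$ be the action map. For
$p\in Z_D$,
\begin{equation}\label{eq-fibre}
\begin{gathered}
a^{-1}(p)\ \text{is isomorphic to the preimage of the scheme }
\overline Y\cap Z_D\\
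\text{under the smooth map }\bG\to Z_D,\quad g\mapsto g^{-1}\cdot p .
\end{gathered}
\end{equation}
So no fibre has dimension greater than $\dim\bG+\dim Y-\dim Z_J$, and hence
every component of every fibre has exactly this dimension. As $a$ is dominant
and $\overline{Z_J}$ is normal, $a$ is open by Chevalley's criterion
\cite[AG 18.4]{Bo}.

Let $a_1$ be the restriction of $a$ to $Q_1\times\overline Y$. On
$Q_1\times Q_2\times\overline Y$ we have
\begin{equation}\label{eq-square}
af=a_1f_1,\quad\text{where}\quad f(q_1,q_2,p)=(q_1q_2,p),\quad
f_1(q_1,q_2,p)=(q_1,q_2\cdot p).
\end{equation}
The map $f$ is smooth by the assumption on the Lie algebras, and $f_1$ is
smooth and surjective. Hence $a_1$ is open, and so $a_1^{-1}(\overline X)$ is
the closure of $a_1^{-1}(X)$. These two sets are
$Q_1\times(\overline X\cap\overline Y)$ and $Q_1\times(X\cap\overline Y)$.
Thus $X\cap\overline Y$ is dense in $\overline X\cap\overline Y$.

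The same argument shows that $Q_2\times X\to Z_J$ is open. Here no assumption
on $X$ is needed, because $Z_J$ is homogeneous. Hence $X\cap Y$ is dense in
$X\cap\overline Y$.
\end{proof}

The next lemma goes back to Brion \cite{B1}; see also \cite{HT2}. We include a
proof that works in any characteristic.

\begin{lem}\label{lem-red}
Let $Y\subset Z_J$ be an orbit of a Borel subgroup of $\bG$, and let
$D\subset J$. Then the scheme $\overline Y\cap Z_D$ is reduced, and each of its
components has codimension $\Codim_{Z_J}Y$ in $Z_D$.
\end{lem}

\begin{proof}
After a translation we may assume that $Y=[J,x,y]$. Let $[D,x',y']$ be dense
in a component of $\overline Y\cap Z_D$. Its codimension in $Z_D$ is at most
$\Codim_{Z_J}Y$, since $\overline{Z_J}$ is smooth. With $u$ as in
\S\ref{recall}, 3),
\[
l(x')-l(y')\ge l(xu)-l(yu)\ge l(x)-l(y).
\]
So the two codimensions are equal, and $x'=xu$, $y'=yu$.

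Translating the chart of \S\ref{recall}, 2) by $(\dot x',\dot y')$ gives a
chart $x'Ux'^{-1}\times y'U^-y'^{-1}\times{\bf k}^J$ around
$(\dot x',\dot y')\cdot h_D$. Its closed subvariety
\[
S=(U\cap x'Ux'^{-1})\times(U\cap y'U^-y'^{-1})\times{\bf k}^J
\]
has a dense subset contained in $(B\times B)(xu,yu)\cdot h_J=Y$. Its
codimension is $l(x')+l(w_0)-l(y')=\Codim_{Z_J}Y$. So $S$ is the intersection
of $\overline Y$ with the chart, and it is transversal to $Z_D$. Thus
$\overline Y\cap Z_D$ is generically reduced. It is Cohen-Macaulay, being the
proper intersection of a Cohen-Macaulay subvariety and a smooth subvariety of
$\overline{Z_J}$. Hence it is reduced.
\end{proof}

\begin{prop}\label{prop-sing}
Assume that $Q_2$ is a Borel subgroup of $\bG$ and that $Y$ is a $Q_2$-orbit.
Then the scheme $\overline X\cap\overline Y$ is reduced and equals
$\overline{X\cap Y}$. It is normal (resp.\ Cohen-Macaulay) at one of its points
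$p$ if and only if $\overline X$ is so at $p$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-red}, Proposition \ref{prop-open} and its proof apply. The
map $a$ is equidimensional with Cohen-Macaulay source and smooth target. So it
is flat with Cohen-Macaulay fibres \cite[\S23]{M}. By (\ref{eq-fibre}), Lemma
\ref{lem-red} and the normality of $\overline Y$, its fibres are reduced, and
those over $Z_J$ are normal. This includes the fibres over non-closed points,
since (\ref{eq-fibre}) holds after any extension of ${\bf k}$. By
(\ref{eq-square}), $a_1$ has the same properties. So does its base change
\[
b:Q_1\times(\overline X\cap\overline Y)\longrightarrow\overline X .
\]

We now use the standard results on flat maps in \cite[\S23]{M}. The source of
$b$ is reduced, since the base and the fibres are. It is Cohen-Macaulay at
$(1,p)$ if and only if $\overline X$ is so at $p$. If it is normal at $(1,p)$,
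then $\overline X$ is normal at $p$.

Conversely, over the normal locus of $\overline X$ the source satisfies
Serre's condition $S_2$, since the base and the fibres do. Let $\xi$ be a point
of codimension one over this locus. If $b(\xi)$ is the generic point of $X$,
then $\xi$ is regular because the generic fibre is normal. Otherwise $b(\xi)$
has codimension one, hence is regular, and $\xi$ is a generic point of a
reduced fibre. Again $\xi$ is regular. Serre's criterion gives normality.
\end{proof}

\begin{thm}\label{thm-geom}
Let $X\subset Z_J$ be an irreducible $G_\delta$-stable subvariety and let
$Y=[J,x,y]^{-,+}$. If $\overline X\cap\overline Y\ne\emptyset$, then:

1) $X\cap Y$ is non-empty and irreducible of dimension
$\dim X-\Codim_{Z_J}Y$, and it is smooth if $X$ is smooth;

2) the scheme $\overline X\cap\overline Y$ is reduced and equals
$\overline{X\cap Y}$;

3) $\overline{X\cap Y}$ is normal (resp.\ Cohen-Macaulay) at one of its points
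if and only if $\overline X$ is so at that point.
\end{thm}

\begin{proof}
The groups $Q_1=G_\delta$ and $Q_2=B^-\times B$ satisfy the assumption of
\S\ref{subsec-closures}. So Proposition \ref{prop-sing} gives 2), 3) and the
non-emptiness. The group $Q_1\cap Q_2\cong H$ and the stabilizer of $h_J$ are
connected. Hence, if $X$ is smooth, Richardson's theorem \cite{R} in the form
\cite[Lemma 2.2]{HL} shows that $X\cap Y$ is smooth and irreducible of the
stated dimension. In general we apply this to the smooth locus $X^0$ of $X$.
By 2) for $X^0$, the set $X^0\cap Y$ is dense in $X\cap Y$.
\end{proof}

\begin{rmk}
Taking $Q_1=B\times B$ and $Q_2=B^-\times B^-$ in Proposition \ref{prop-sing}
shows that the closures of the other intersections of \cite{HL} are normal and
Cohen-Macaulay in every characteristic. For these, compare \cite{HX} and
\cite{BS}.
\end{rmk}

\subsection{}
We next determine how far $\overline X$ reaches into the boundary. For
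Steinberg fibres, the whole boundary is described in \cite{H,HT1}.

\begin{thm}\label{thm-bdry}
Let $X\subset Z_J$ be an irreducible $G_\delta$-stable subvariety of type
$(w,C)$. Then {\rm(\ref{eq-I})} holds for some $I\subset J$. The closure
$\overline X$ meets $Z_I$, and it meets $Z_D$ only if $I\subset D$. In
particular $\overline X\cap\overline{Z_D}\neq\emptyset$ if and only if
$I\subset D$.
\end{thm}

\begin{proof}
Substitute (\ref{eq-dict}) into Proposition \ref{prop-generic}. It shows that
the left side of (\ref{eq-I}) is $y=w_0w_0^I$ with $I\subset J$, that $X$ meets
$[J,1,y]$, and that $\overline X\subset\overline{[J,1,y]}$.

Suppose that $\overline X$ meets $Z_D$. Apply the same statement to a
$G_\delta$-orbit in $\overline X\cap Z_D$. It meets $[D,1,w_0w_0^{I'}]$ for
some $I'\subset D$, so this $B\times B$-orbit lies in $\overline{[J,1,y]}$. In
\S\ref{recall}, 3) we must then have $u=1$ and $w_0w_0^{I'}\le w_0w_0^I$. Hence
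$I\subset I'\subset D$.

Now write a point of $X\cap[J,1,y]$ as $p=(u_1,u_2\dot y)\cdot h_J$, with
$u_1,u_2\in U$ and a suitable representative $\dot y$. For $t\in{\bf k}^*$, let
$\lambda_t\in H$ satisfy $\alpha(\lambda_t)=t$ for all $\alpha\in\Gamma$. Then
$(\lambda_t,\lambda_t)\in G_\delta$, and
\[
(\lambda_t,\lambda_t)\cdot p=
(\lambda_tu_1\lambda_t^{-1},\ \lambda_tu_2\lambda_t^{-1}\dot y)\cdot p_t,
\]
where $p_t\in{\bf k}^J$ has coordinates $t^{1-\hgt(y\alpha)}$, $\alpha\in J$.
The root $y\alpha$ is simple for $\alpha\in I$ and negative otherwise. So
$p_t\to h_I$ as $t\to0$, and $(1,\dot y)\cdot h_I\in\overline X$.
\end{proof}

\begin{cor}
The closure of a $\delta$-twisted conjugacy class of $G$ meets the closed orbit
$Z_\emptyset$ if and only if the class meets $Bw_0B$.
\end{cor}

\begin{proof}
For $J=\Gamma$ the left side of (\ref{eq-I}) is $\delta(m_C)^{-1}$.
\end{proof}

\begin{ex}\label{ex-adm}
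For the class $C$ of transvections in $PGL_r$, the element $m_C$ is the
transposition $(1,r)$ \cite{CLT}. If $r\ge4$, then $\overline C$ misses
$Z_\emptyset$. If $r=3$, then $C$ has codimension $4$ in $G$, while
$\overline C\cap Z_\emptyset$ contains a $\Gdia$-orbit and so has codimension
at most $3$ in $Z_\emptyset$. Thus both conditions in the definition of strong
admissibility in \cite{HL} can fail for orbits.
\end{ex}

\section{A generalization to pairs in general position}\label{sec-pairs}

\subsection{}
Let $\cc=(J,J',c,L)$ and $\cc_i=(J_i,J_i',c_i,L_i)$, $i=1,2$, be admissible
quadruples, with groups $R$ and $R_i$. Let $a\in\bG$ be such that $R_1aR_2$ is
open in $\bG$. We determine when an $R_1$-orbit $\co_1\subset Z_\cc$ meets an
orbit of $aR_2a^{-1}$. The latter is written as $a\co_2$, where $\co_2$ is an
$R_2$-orbit.

Over $\mathbb C$, the normalizer of a Lagrangian subalgebra of $\Lie(\bG)$ is
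conjugate to some $R_\cc$ \cite{EL}. So this setting contains all the
intersections of orbits of normalizers that are attached in \cite{LY3} to
Lagrangian splittings of $\Lie(\bG)$, including the Belavin-Drinfeld ones.

Put $\bB=B\times B$. We use $\circ$ also for the Weyl group $W\times W$ of
$\bG$. For $v\in W^J$ and $v'\in{}^{J_1'}\!W$, let $K$ be the largest subset of
$J$ such that $v(K)\subset J_1$ and $c_1v(K)=v'c(K)$, and put $N=v(K)$.

\begin{lem}\label{lem-two}
Every $(R_1,R)$-double coset meets $\bB(v,v')\bB$ for some such $(v,v')$. When
it does, it contains $(\dot vg,\dot v')$ for some $g\in M_K$. For every
$g\in M_K$,
\[
(U_N\times U_{c_1(N)})\,(\dot vg,\dot v')\,(U_K\times U_{c(K)})\subset
R_1(\dot vg,\dot v')R .
\]
\end{lem}

\begin{proof}
The map $(g_1,g_2)\mapsto(g_1,g_2^{-1})$ takes the double cosets to the orbits
in $\bG$ of the group
\[
\{((q,p'),(p,q')):(p,p')\in R_1,\ (q,q')\in R\}\subset\bG\times\bG,
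\]
acting as in \S\ref{sec-ZC}. This is the group of an admissible quadruple for
$\bG$. Its isometry $J\sqcup J_1'\to J_1\sqcup J'$ interchanges the two factors
and is given by $c$ and $c_1^{-1}$. The minimal coset representatives are the
pairs $(v,v'^{-1})$, and the subset attached to such a pair is
$K\sqcup c_1(N)$.

Now (\ref{eq-pieces}) and Lemma \ref{lem-absorb} give the first and the last
assertion. They also show that a double coset meeting $\bB(v,v')\bB$ meets
$\dot vM_K\times\dot v'M_{c(K)}$. Right multiplication by $L(K)$ makes the
second coordinate equal to $\dot v'$.
\end{proof}

Let $\co$ be an $R_1$-orbit in $Z_\cc$, and let $\tilde\co\subset\bG$ be its
preimage. Choose $(v,v')$ as in the lemma, and put
\[
C=\{g\in M_K:(\dot vg,\dot v')\in\tilde\co\}.
\]
By \cite[Theorem 2.2]{LY1}, the pair $(v,v')$ is unique, and $C$ is a single
orbit of the group of transformations
\begin{equation}\label{eq-twist}
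g\mapsto(\dot v^{-1}l\dot v)\,g\,k^{-1},\qquad
(k,k')\in L(K),\quad (l,\dot v'k'\dot v'^{-1})\in L_1(N).
\end{equation}
In particular the image of $C$ in $M_K/\Cen(M_K)$ is a twisted conjugacy class
for an automorphism of that group. Define
\[
S(\co)=\bigcup_{z\in W_{J_1}^N}\ \bigcup_{u\in W(C)}
(z,c_1(z))\circ(v,\,v'c(u)^{-1})\ \subset\ W\times W .
\]
The set $S(\co)$ for an $R_2$-orbit is defined in the same way, using $\cc_2$.

\begin{lem}\label{lem-S}
One has $\bB\tilde\co=\bB\,S(\co)\,\bB R$.
\end{lem}

\begin{proof}
The set $E=(U_N\times U_{c_1(N)})(\dot vC,\dot v')R$ lies in $\tilde\co$ by
Lemma \ref{lem-two}. Since $C$ is stable under (\ref{eq-twist}), $E$ is stable
under left multiplication by $L_1(N)$, and hence by $R_1(N)$. As in
Proposition \ref{prop-cells}, the decomposition (\ref{eq-bruhat}) of $R_1$
gives
\[
\bB\tilde\co=\bB R_1E=
\bigcup_{z\in W_{J_1}^N}\bB(z,c_1(z))\bB\,(\dot vC,\dot v')R .
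\]
Let $g=b_1\dot ub_2\in C$ with $b_1,b_2\in B_K$. The group $L(K)$ contains an
element $(\dot ub_2,\dot u'b')$, where $\dot u'$ represents $c(u)$ and
$b'\in B_{c(K)}$. So
$(\dot vg,\dot v')R=(\dot vb_1,\dot v'b'^{-1}\dot u'^{-1})R$. Since $v(K)$ and
$v'c(K)$ consist of simple roots, we get
\[
\bB(\dot vg,\dot v')R=\bB(v,v'c(u)^{-1})R=\bB(v,v'c(u)^{-1})\bB R,
\]
where the last equality is (\ref{eq-orbits}). The lemma follows.
\end{proof}

\subsection{}
Put $e=(w_0w_0^{J_2},\,w_0^{J_1'}w_0)$. It is the largest element of
$W^{J_2}\times{}^{J_1'}\!W$.

\begin{lem}\label{lem-cell}
If $R_1aR_2$ is open, then it contains $\bB e\bB$.
\end{lem}

\begin{proof}
We use the above with $\cc=\cc_2$. By Lemma \ref{lem-two} and the maximality of
$e$, the set $R_1\bB e\bB R_2$ is dense. So $R_1aR_2$ meets $\bB e\bB$, and its
pair $(v,v')$ is $e$. The corresponding set $C$ is non-empty and open in $M_K$.
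Thus $M_K/\Cen(M_K)$ has a dense twisted class, and so it has an automorphism
with finitely many fixed points. A connected group with such an automorphism is
solvable \cite[10.12]{St}. Hence $K=\emptyset$. Now $C$ is an open coset of a
subgroup of $H$, so $C=H$. By Lemma \ref{lem-two}, $R_1aR_2$ contains
\[
(U\times U)(\dot vH,\dot v')(U\times U)L_2(\emptyset)=\bB e\bB .\qedhere
\]
\end{proof}

\begin{thm}\label{thm-pairs}
Assume that $R_1aR_2$ is open, and let $\co_i$ be an $R_i$-orbit in $Z_\cc$ for
$i=1,2$. Then $\co_1\cap a\co_2\ne\emptyset$ if and only if
\[
e\in s_1\circ(z,c(z))\circ s_2^{-1}
\]
for some $s_1\in S(\co_1)$, $s_2\in S(\co_2)$ and $z\in W_J$.
\end{thm}

\begin{proof}
The two orbits meet if and only if $a\in\tilde\co_1\tilde\co_2^{-1}$. This set
is a union of $(R_1,R_2)$-double cosets. By Lemma \ref{lem-cell}, it contains
$a$ if and only if it meets $\bB e\bB$. By Lemma \ref{lem-S}, this says that
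\[
\dot e\in\bB\tilde\co_1\tilde\co_2^{-1}\bB
=\bB\,S(\co_1)\,\bB R\bB\,S(\co_2)^{-1}\bB .
\]
Finally $\bB R\bB=\bigcup_{z\in W_J}\bB(z,c(z))\bB$ by (\ref{eq-bruhat}).
\end{proof}

\subsection{}
In Theorem \ref{thm-pairs} the continuous parameters of the two orbits enter
only through the finite sets $W(C)$. The first example shows that their largest
elements do not suffice.

\begin{ex}\label{ex-comp}
Let $G=PGL_r$ and $R=R_1=\Gdia$, so that $Z_\cc=G$ and $\co_1$ is a conjugacy
class. Let $P$ be the stabilizer of $F=\langle e_1,\dots,e_{r-1}\rangle$, and
let $R_2$ consist of the pairs in $P\times P$ with the same image in $PGL(F)$.
Let $a=(\gamma,1)$, where $\gamma$ is the cyclic permutation
$e_i\mapsto e_{i+1}$. The orbit $\co_2=R_2\cdot1$ is the radical of $P$, and
$a\co_2$ is the image in $G$ of the invertible companion matrices. A general
matrix $g$ has a cyclic vector $f$ with $f,gf,\dots,g^{r-2}f\in F$, so it is
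conjugate under $P$ to a companion matrix. Hence $R_1aR_2$ is open.

The class $\co_1$ meets $a\co_2$ if and only if it is regular. For $r=3$, the
regular classes and the class of transvections all have $m_C=w_0$.
\end{ex}

The second example shows that the hypothesis of Proposition \ref{prop-open}
cannot be dropped, even if $Q_1=G_\delta$, $Q_2$ is conjugate to some $R_\cc$,
and $X$ and $Y$ are orbits.

\begin{ex}\label{ex-fail}
Let $G=(PGL_2)^4$, so that $\oG=(\mathbb P^3)^4$. Let $B_0$ and $B_0^-$ be the
upper and lower triangular subgroups of $PGL_2$. Write elements of $\bG$ as
$((p_i),(q_i))$ with $i\in\mathbb Z/4$, and put
\begin{align*}
Q_1&=\{q_i=p_{i+1}\text{ for all }i\},\\
Q_2&=\{q_1=p_3,\ \ q_3=p_1,\ \ p_2,p_4\in B_0^-,\ \ q_2,q_4\in B_0\}.
\end{align*}
Then $Q_1=G_\delta$ for the cyclic shift $\delta$, and $Q_2$ is conjugate to a
group $R_\cc$ with $J=J'=\{\alpha_1,\alpha_3\}$. Their Lie algebras have
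dimensions $12$ and $14$ and meet in dimension $2$, so they span $\Lie(\bG)$.
The orbits of $1\in G$ are
\[
X=\{g_1g_2g_3g_4=1\},\qquad Y=\{g_1g_3=1,\ \ g_2,g_4\in B_0^-B_0\}.
\]
On $X\cap Y$ the element $g_4$ is conjugate to $g_2^{-1}$. So
$\tau(g_2)=\tau(g_4)$ there, where $\tau={\rm tr}^2/\det$.

Choose a diagonal $h\in PGL_2$ with $\tau(h)\ne\tau(1)$, and put
$\lambda_t={\rm diag}(t,1)$. The points
\[
(\lambda_th^{-1},h,\lambda_t^{-1},1)\in X\qquad\text{and}\qquad
(\lambda_t,h,\lambda_t^{-1},1)\in Y
\]
have the same limit $p\in\oG$ as $t\to0$. The function $\tau(g_2)-\tau(g_4)$ is
regular and non-zero at $p$. Hence $p$ lies in $\overline X\cap\overline Y$ but
not in $\overline{X\cap Y}$.
\end{ex}

\section{Appendix}

\begin{lem}\label{lem-star}
Let $u,v,x,y,z\in W$.

1) The product $\ast$ is associative and increasing in each variable, and
$(x\ast y)^{-1}=y^{-1}\ast x^{-1}$.

2) $B^-uB$ meets $BxByB$ if and only if $u\le x\ast y$.

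3) $uw_0\le x\ast(vw_0)$ if and only if $v\le x^{-1}\ast u$.

4) If $l(uz)=l(u)-l(z)$, then $u\le x\ast z^{-1}$ if and only if $uz\le x$.
\end{lem}

\begin{proof}
Associativity is clear from the definition, and the rest of 1) and 2) is in
\cite[Lemmas 5.2, 5.3, 5.7]{HL}. Put $x\triangleright v=\min\{x'v:x'\le x\}$
and $u\triangleleft z=\min\{uz':z'\le z\}$. By \cite[Lemmas 5.1, 5.3]{HL},
these minima exist, $x\triangleright v=(x\ast(vw_0))w_0$, and
\[
x\triangleright v\le u\iff v\le x^{-1}\ast u,\qquad
u\triangleleft z\le x\iff u\le x\ast z^{-1}.
\]
This gives 3), since multiplication by $w_0$ reverses the Bruhat order. In 4),
$uz$ has the smallest length among the $uz'$ with $z'\le z$, so
$u\triangleleft z=uz$.
\end{proof}

\begin{lem}\label{lem-shape}
Let $y\in W$ and $S=\{\alpha\in\Gamma:y^{-1}\alpha>0\}$. If $I=y^{-1}(S)$
consists of simple roots, then $y=w_0w_0^I$.
\end{lem}

\begin{proof}
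The element $y^{-1}w_0^S$ sends $S$ to $-I$. Let $\beta\in\Gamma\setminus S$.
The negative root $y^{-1}\beta$ is not in the span of $I$, and
$y^{-1}w_0^S\beta$ differs from it by an element of that span. So
$y^{-1}w_0^S\beta$ is negative too. Hence $y^{-1}w_0^S=w_0$. It follows that
$I=-w_0(S)$ and $y=w_0^Sw_0=w_0w_0^I$.
\end{proof}

\end{document}
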